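\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rl}{\mathbb{R}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\title{Cauchy's Formula on a Disk and the\\[5pt]
Exponential Clustering Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the exponential clustering
theorem of Nachtergaele and Sims, with the same decay rate, the same
dependence on imaginary time, and a smaller prefactor. It consists of
one application of Gronwall's inequality and one contour integration
on a disk.
\end{abstract}

\section{Introduction}\label{sec:intro}

A spectral gap above the ground state of a quantum spin system forces
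spatial correlations in that state to decay exponentially. Hastings
\cite{hastings2004a,hastings2004b} discovered how to deduce this from
the propagation estimate of Lieb and Robinson \cite{lieb1972}, and
general theorems were proved by Nachtergaele and Sims \cite{NS} and by
Hastings and Koma \cite{HK}. The purpose of this note is to simplify
the proof of the theorem in \cite{NS} without weakening any of its
quantitative statements.

In relativistic field theory the corresponding result has a very short
proof, due to Fredenhagen \cite{fredenhagen1985}. The two orderings of a
two-point function are analytic in opposite half planes of complex
time. By strict locality they agree on a real interval, so they form a
single analytic function. For a spin system they differ by a
commutator, which is small but not zero, and the usual argument is
therefore a different one. The commutator is integrated over all real
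times against the filter $e^{-\alpha t^2}/(t-ib)$. One computes the
Fourier transform of this filter, estimates the resulting error
functions above and below the gap, and splits the time integral into a
short-time part and a tail. These steps remain in the most economical
versions known to us \cite{hastings2010,HSS,hastings2021}, which treat
equal times; see also \cite{NS2007,BDFW}. Another route was found by
Wang and Hazzard \cite{WH}. They obtain a better equal-time rate, with a
polynomial prefactor, from a Laplace transform, subharmonicity, and a
conformal map of the frequency plane.

Here we keep Fredenhagen's two functions and allow a jump between them.
We multiply both by Hastings' Gaussian, with the width chosen in
\cite{NS}, and observe that the products are uniformly small on an
entire circle in the complex time plane. Cauchy's formula then expresses
the correlation as an average over this circle plus an integral of the
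commutator along a diameter. No Fourier or Laplace transform, error
function, or long-time tail appears, and imaginary times require no
extra work. The use of a finite circle with a modified Cauchy kernel is
familiar from Newman's proof of the prime number theorem
\cite{newman1980}; our kernel is that of Poisson's formula.

We also prove the Lieb-Robinson bound that we need. We start from the
same integral inequality as \cite{NS}, which goes back to
\cite{lieb1972,bratteli1997}, and close it with an exponential weight
and Gronwall's inequality instead of iterating it. Such weights are a
standard device, in the spirit of Combes and Thomas \cite{CT}. A
derivation of Lieb-Robinson bounds from the Combes-Thomas resolvent
estimate itself was recently given in \cite{BLPS}.

\section{Main Results}\label{sec:main}

The setting is that of \cite{NS}. Let $(V,d)$ be a metric space, each
point of which carries a Hilbert space of dimension at most $N$. For
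finite $X\subset V$, let $\A_X$ be the algebra of operators on the
tensor product of the spaces in $X$, and let $D(X)$ be the diameter of
$X$. We write $\A$ for the norm closure of $\bigcup_X\A_X$. We fix
$\lambda>0$ and an interaction $\Phi(X)=\Phi(X)^*\in\A_X$ with
\[
\Vert\Phi\Vert_\lambda:=\sup_{x\in V}\sum_{X\ni x}
|X|\,\Vert\Phi(X)\Vert\,N^{2|X|}e^{\lambda D(X)}<\infty ,
\]
and we abbreviate $\kappa:=2\Vert\Phi\Vert_\lambda$. For finite
$\Lambda\subset V$ and $A\in\A$, put
\[
H_\Lambda=\sum_{X\subset\Lambda}\Phi(X),\qquad
\tau_t^\Lambda(A)=e^{itH_\Lambda}Ae^{-itH_\Lambda}.
\]
The dynamics $\tau_t(A)$ is the norm limit of $\tau_t^\Lambda(A)$ as
$\Lambda$ increases to $V$. For infinite $V$ the existence of this limit
is part of the standard framework \cite[Theorem 6.2.4]{bratteli1997}.

Propagation is measured by the quantity
\[
C_B(x,t):=\sup\bigl\{\Vert[\tau_t(A),B]\Vert \,:\,
A\in\A_x,\ \Vert A\Vert\le1\bigr\}.
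\]

\begin{theorem}[Lieb-Robinson Bound]\label{thm:lr}
For every $B\in\A$, $x\in V$, and $t\in\Rl$,
\begin{equation}\label{lrb}
C_B(x,t)\le C_B(x,0)+\bigl(e^{\kappa|t|}-1\bigr)
\sup_{y\in V}e^{-\lambda d(x,y)}C_B(y,0).
\end{equation}
\end{theorem}

Bounding the supremum by a sum gives Theorem 1 of \cite{NS}. If
$B\in\A_Y$, then $C_B(y,0)$ vanishes off $Y$ and is at most
$2\Vert B\Vert$ on $Y$. Since
$\Vert[A,\tau_t(B)]\Vert=\Vert[\tau_{-t}(A),B]\Vert$, it follows that,
for $A\in\A_x$ with $x\notin Y$,
\begin{equation}\label{local}
\Vert[A,\tau_t(B)]\Vert\le2\Vert A\Vert\,\Vert B\Vert
\bigl(e^{\kappa|t|}-1\bigr)e^{-\lambda d(x,Y)}.
\end{equation}

For the second theorem, suppose that $\A$ is represented on a Hilbert
space $\H$, and omit the representation from the notation. Let $H\ge0$
be a self-adjoint, possibly unbounded, operator on $\H$ such that
$\tau_t(A)=e^{itH}Ae^{-itH}$ for all $A\in\A$. Let $P_0$ be the
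orthogonal projection onto $\ker H$, which may have any dimension, and
let $\Omega$ be a unit vector in $\ker H$. The gap assumption is that
\[
\spec(H)\cap(0,\gamma)=\emptyset\quad\mbox{for some }\gamma>0 .
\]
For real $t$ we have
$\langle\Omega,A\tau_t(B)\Omega\rangle
=\langle\Omega,Ae^{itH}B\Omega\rangle$. The imaginary-time correlation
is the analytic continuation of this function,
\[
\langle\Omega,A\tau_{ib}(B)\Omega\rangle
=\langle\Omega,Ae^{-bH}B\Omega\rangle,\qquad b\ge0 .
\]

\begin{theorem}[Exponential Clustering]\label{thm:decay}
Let $A\in\A_x$ and $B\in\A_Y$, with $x\notin Y$ and
$P_0B\Omega=P_0B^*\Omega=0$. Put
\[
r=d(x,Y),\qquad
\mu=\frac{\gamma\lambda}{4\Vert\Phi\Vert_\lambda+\gamma}.
\]
Then, for $0\le\gamma b\le2\mu r$,
\begin{equation}\label{decay}
\bigl|\langle\Omega,A\tau_{ib}(B)\Omega\rangle\bigr|
\le\Bigl(1+\frac2\pi\Bigr)\Vert A\Vert\,\Vert B\Vert\,
\exp\Bigl[-\mu r\Bigl(1+\frac{\gamma^2b^2}{4\mu^2r^2}\Bigr)\Bigr].
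\end{equation}
\end{theorem}

The hypotheses, the exponent, and the range of $b$ are those of
Theorem 2 of \cite{NS}. That theorem has the larger constant
$1+2|Y|/\pi+(\pi\mu r)^{-1/2}$ in place of $1+2/\pi$. When $\ker H$ is
one-dimensional, any $B\in\A_Y$ satisfies the hypothesis after its
expectation is subtracted, and (\ref{decay}) with $b=0$ bounds the usual
truncated correlation.

\section{Proofs}\label{sec:proofs}

\subsection{A weighted supremum. Proof of Theorem \ref{thm:lr}}

It suffices to prove (\ref{lrb}) for each $\tau^\Lambda$ and pass to the
limit. Thus we write $\tau$ for $\tau^\Lambda$, and all sums over $X$
are restricted to $X\subset\Lambda$. Changing the sign of $\Phi$ if
necessary, we take $t\ge0$.

Any $Q\in\A_X$ is a linear combination of at most $N^{2|X|}$ products of
matrix units, one unit for each site of $X$, with coefficients of
modulus at most $\Vert Q\Vert$. The Leibniz rule for commutators
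therefore gives
\[
\Vert[\tau_s(Q),B]\Vert\le N^{2|X|}\Vert Q\Vert\sum_{z\in X}C_B(z,s).
\]
For $A\in\A_y$ we have
$\frac{d}{ds}\tau_s(A)=i\sum_{X\ni y}\tau_s([\Phi(X),A])$. Integrating,
and taking $Q=[\Phi(X),A]$ above, we obtain
\begin{equation}\label{integral}
C_B(y,t)\le C_B(y,0)+2\int_0^t\sum_{X\ni y}N^{2|X|}\Vert\Phi(X)\Vert
\sum_{z\in X}C_B(z,s)\,ds .
\end{equation}

Now fix $x$ and set $u(s)=\sup_{z\in V}e^{-\lambda d(x,z)}C_B(z,s)$.
This function is finite and continuous, because every $C_B(z,\cdot)$ is
bounded by $2\Vert B\Vert$ and is Lipschitz with constant
$4\Vert H_\Lambda\Vert\,\Vert B\Vert$. For $y,z\in X$, the triangle
inequality gives $C_B(z,s)\le e^{\lambda d(x,y)}e^{\lambda D(X)}u(s)$.
Hence (\ref{integral}) implies
\begin{equation}\label{weighted}
e^{-\lambda d(x,y)}C_B(y,t)\le e^{-\lambda d(x,y)}C_B(y,0)
+\kappa\int_0^tu(s)\,ds .
\end{equation}
Taking the supremum over $y$ and applying Gronwall's inequality, we find
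$u(s)\le e^{\kappa s}u(0)$. Inserting this in (\ref{weighted}) with
$y=x$ gives (\ref{lrb}). \qed

\subsection{Two half disks. Proof of Theorem \ref{thm:decay}}

We may assume that $\Vert A\Vert=\Vert B\Vert=1$. On the closed upper
and lower half planes, respectively, define
\[
F_+(z)=\langle\Omega,Ae^{izH}B\Omega\rangle,\qquad
F_-(z)=\langle\Omega,Be^{-izH}A\Omega\rangle .
\]
By the spectral theorem, each function is continuous on its half plane
and analytic in the interior. The vectors $B\Omega$ and $B^*\Omega$ lie
in the spectral subspace $H\ge\gamma$, and $H\Omega=0$, so
\begin{equation}\label{facts}
|F_\pm(z)|\le e^{-\gamma|\im z|},\qquad
F_+(t)-F_-(t)=\langle\Omega,[A,\tau_t(B)]\Omega\rangle\quad(t\in\Rl).
\end{equation}
For $R>0$, put
\[
G_\pm(z)=e^{-\gamma z^2/(2R)}F_\pm(z).
\]

\medskip
\noindent{\em The circle}: If $|z|=R$ and $\eta=|\im z|$, then
$\re z^2=R^2-2\eta^2$ and $0\le\eta\le R$. Therefore
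\[
|G_\pm(z)|\le
\exp\Bigl(-\frac{\gamma R}{2}+\frac{\gamma\eta^2}{R}-\gamma\eta\Bigr)
\le e^{-\gamma R/2}.
\]
Lemma \ref{lem:jump} below is a maximum principle that allows for a jump
along the real axis. Since the Gaussian is at most $1$ on that axis, the
lemma gives, for $0\le b\le R$,
\begin{equation}\label{main}
e^{\gamma b^2/(2R)}\,|F_+(ib)|\le e^{-\gamma R/2}
+\frac1{2\pi}\int_{-R}^R\frac{\Vert[A,\tau_t(B)]\Vert}{|t|}\,dt .
\end{equation}

\medskip
\noindent{\em The diameter}: By (\ref{local}) and the inequality
$e^s-1\le se^s$, the last term in (\ref{main}) is at most
\[
\frac2\pi\,e^{-\lambda r}\int_0^R\kappa e^{\kappa t}\,dt
\le\frac2\pi\,e^{\kappa R-\lambda r}.
\]
Choose $R=2\mu r/\gamma$. Then $\gamma R/2=\lambda r-\kappa R=\mu r$ and
$\gamma b^2/(2R)=\gamma^2b^2/(4\mu r)$, and the condition $b\le R$ reads
$\gamma b\le2\mu r$. Thus (\ref{main}) gives (\ref{decay}). \qed

\medskip
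It remains to prove the lemma.

\begin{lemma}\label{lem:jump}
Let $G_\pm$ be continuous on the half disks
$\{|z|\le R,\ \pm\im z\ge0\}$, analytic in their interiors, and bounded
in modulus by $M$ on their circular arcs. Then, for $0\le b\le R$,
\[
|G_+(ib)|\le M+\frac1{2\pi}\int_{-R}^R\frac{|G_+(t)-G_-(t)|}{|t|}\,dt .
\]
\end{lemma}

\noindent{\em Proof.\/} By continuity we may assume that $0<b<R$. The
only pole of
\[
K(z)=\frac{R^2-b^2}{(z-ib)(R^2+ibz)}
\]
in $|z|\le R$ is at $ib$, and its residue is $1$. Integrate $G_\pm K$
counterclockwise around the respective half disks and add the results:
\[
G_+(ib)=\frac1{2\pi i}\oint_{|z|=R}G_\pm(z)K(z)\,dz
+\frac1{2\pi i}\int_{-R}^R\bigl(G_+(t)-G_-(t)\bigr)K(t)\,dt ,
\]
where the sign in the first integral is that of $\im z$. For
$z=Re^{i\theta}$ we have $R^2+ibz=z\,\overline{(z-ib)}$, and hence
\[
\frac{K(z)\,dz}{2\pi i}=\frac{R^2-b^2}{|z-ib|^2}\,\frac{d\theta}{2\pi}.
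\]
This measure is positive, and its total mass is the residue, $1$. So the
first term has modulus at most $M$. In the second term
$|K(t)|\le1/|t|$, because $|t-ib|\ge|t|$ and $|R^2+ibt|\ge R^2$. \qed

\section{Applications and Generalizations}\label{sec:appgen}

The derivation of (\ref{main}) uses no spatial structure. The inequality
holds for every $R>0$ and all operators $A,B$ on $\H$ of norm at most
one with $P_0B\Omega=P_0B^*\Omega=0$, so other propagation estimates can
be inserted in it. For example, a bound
$\Vert[A,\tau_t(B)]\Vert\le2c\,(e^{\kappa|t|}-1)e^{-\lambda r}$ yields
(\ref{decay}) with the constant $1+2c/\pi$ and
$\mu=\gamma\lambda/(2\kappa+\gamma)$. Hastings and Koma \cite{HK} prove
such a bound for $A\in\A_X$ and $B\in\A_Y$, with $r=d(X,Y)>0$, $c=|X|$,
and the powers of $N$ omitted from the definition of $\kappa$. Replacing
$F_-$ by $-F_-$ shows that (\ref{main}) also holds with the
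anticommutator, which is the form suited to odd fermionic observables.

Lemma \ref{lem:jump} also gives a better rate, at the cost of a
prefactor linear in $r$. Under the hypotheses of Theorem
\ref{thm:decay}, and for all $b\ge0$,
\begin{equation}\label{better}
\bigl|\langle\Omega,A\tau_{ib}(B)\Omega\rangle\bigr|
\le\Bigl(1+\frac{4\lambda r}{\pi}\Bigr)\Vert A\Vert\,\Vert B\Vert\,
e^{-\gamma\sqrt{T^2+b^2}},\qquad
T=\frac{\lambda r}{\sqrt{\kappa^2+\gamma^2}} .
\end{equation}
To see this, normalize $A$ and $B$ as before and, following
\cite{fredenhagen1985}, map the unit disk onto a doubly cut plane. Put
\[
z(w)=\frac{2Tw}{1+w^2},\qquad p(w)=T\,\frac{1-w^2}{1+w^2},\qquad
G_\pm(w)=e^{\gamma p(w)}F_\pm(z(w)).
\]
Then $z^2+p^2=T^2$, and $\im z$ has the sign of $\im w$ for $|w|<1$.
By (\ref{facts}) we have $|G_\pm|\le|e^{\gamma(p\pm iz)}|$, and
$p\pm iz=T(1\pm iw)/(1\mp iw)$. Hence $G_\pm$ is bounded on its half of
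the unit disk, and $|G_\pm|\le1$ on the arc. Continuity can fail only at
$w=\pm i$. Indenting the contours there by arcs of vanishing length
shows that the lemma still applies, with $R=M=1$, at every point
$i\beta$ with $0\le\beta<1$. For real $w$, both $z$ and $p$ are real,
$|z|\le2T|w|$, and $\kappa|z|+\gamma p\le\lambda r$ by the
Cauchy-Schwarz inequality. So (\ref{local}) gives
\[
\frac{|G_+(w)-G_-(w)|}{|w|}\le
2\kappa\,\frac{|z|}{|w|}\,e^{\kappa|z|+\gamma p-\lambda r}
\le4\kappa T\le4\lambda r .
\]
Finally, choose $\beta\in[0,1)$ with $z(i\beta)=ib$. Then
$p(i\beta)=\sqrt{T^2+b^2}$, and (\ref{better}) follows.

For $b=0$ and a small gap, the rate in (\ref{better}) is asymptotic to
$\gamma/v$, where $v=\kappa/\lambda$ is the Lieb-Robinson velocity. This
has the relativistic form and is asymptotically twice $\mu$. The gain of
a factor of two at equal times is due to Wang and Hazzard \cite{WH}, and
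we claim no improvement on their rate.

\end{document}
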